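\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,enumitem,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}

\begin{document}

\title{On the rate of convergence of a Boltzmann type price formation model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal rate at which the Boltzmann type price formation model of Burger, Caffarelli, Markowich and Wolfram approaches the free boundary model of Lasry and Lions. For well prepared data the densities differ by at most $7\Lambda^{2/3}k^{-1/3}$ at all prices and times, where $k$ is the transaction rate and $\Lambda$ a Lipschitz constant of the data. At positive times we prove matching upper and lower bounds in $L^1$ and $L^\infty$ for all transaction rates and all transaction costs $a\le1$, and we compute the transition layer and exact asymptotic constants. For arbitrary integrable data the upper bounds persist up to a tail term, which cannot be removed. We also decide a conjecture on the initial layer.\\
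{\bf Keywords: price formation, Boltzmann type equation, free boundary, convergence rate, comparison principle}
\end{abstract}

\section{The Boltzmann type model and its free boundary limit}

\noindent In an idealised market a good has one price at a time, and all trades are executed at that price. When agents meet at a finite rate, bids and asks overlap and trades are spread over a range of prices. The size of this overlap decides whether the idealised description can be used.

\cite{BCMW13} proposed the following model for the densities $f$ of buyers and $g$ of vendors at price $x\in\R$:
\begin{subequations}\label{e:boltz}
\begin{align}
f_t&=f_{xx}-k\,fg+k\,(fg)(x+a,t), & f(\cdot,0)&=f_I,\\
g_t&=g_{xx}-k\,fg+k\,(fg)(x-a,t), & g(\cdot,0)&=g_I.
\end{align}
\end{subequations}
Here $k>0$ is the transaction rate, $a>0$ is the transaction cost, and the diffusivity is normalised. In the model of \cite{LL} trading is confined to a single price $p(t)$. The densities vanish on opposite sides of $p(t)$ and satisfy
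\begin{equation}\label{e:LL}
f_t=f_{xx}+\lambda(t)\delta_{p(t)-a}\ \text{ for }x<p(t),\qquad
g_t=g_{xx}+\lambda(t)\delta_{p(t)+a}\ \text{ for }x>p(t),
\end{equation}
with $\lambda(t)=-f_x(p(t),t)=g_x(p(t),t)$. Problem \eqref{e:LL} was studied by \cite{MMPW} and \cite{CGGK}, and \cite{CMP} reduced it to the heat equation. Let $\Phi$ solve $\Phi_t=\Phi_{xx}$ with datum
\[
\Phi_I(x)=\sum_{l\ge0}f_I(x+al)-\sum_{l\ge0}g_I(x-al),
\]
and put
\begin{equation}\label{e:limit}
f^\infty=\Phi^+-\Phi^+(\cdot+a),\qquad g^\infty=\Phi^--\Phi^-(\cdot-a).
\end{equation}
If the data are well prepared, that is, if all buyers start to the left of all vendors, then \eqref{e:limit} solves \eqref{e:LL} and $p(t)$ is the zero of $\Phi(\cdot,t)$.

The main theorem of \citet[Theorem 3.5]{BCMW13} states that for Schwartz data and fixed $a$ the solution of \eqref{e:boltz} tends to \eqref{e:limit} as $k\to\infty$, locally in $L^2$ of space and time. The proof is by compactness and gives no rate. \cite{BCMW14} first let $a\to0$ with $ka$ fixed and then $ka\to\infty$, on a bounded interval. They bound the space-time integral of $fg$ by $O(1/(ka))$ and identify the limit. We know of no estimate for the errors
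\[
\E_q(t)=\|f(\cdot,t)-f^\infty(\cdot,t)\|_{L^q(\R)}=\|g(\cdot,t)-g^\infty(\cdot,t)\|_{L^q(\R)} .
\]
(The two norms agree by Proposition \ref{p:structure}.)

We show that for well prepared data and all $a,k>0$
\[
\sup_{t\ge0}\E_\infty(t)\le 7\Lambda^{2/3}k^{-1/3},\qquad \Lambda=\operatorname{Lip}\Phi_I .
\]
For $t\ge t_0>0$, $0<a\le1$ and $k>0$ we find the exact order of both errors,
\[
\E_\infty(t)\asymp\min\Big\{\frac1{\sqrt t},\frac1{(ka^2t)^{1/3}}\Big\},\qquad
\E_1(t)\asymp\min\Big\{1,\frac1{k^{2/3}a^{1/3}t^{1/6}}+\frac1{ka}\Big\}.
\]
At a fixed time the two models therefore agree in $L^1$ exactly when $ka\to\infty$, and uniformly exactly when $ka^2\to\infty$. The upper bounds hold for all integrable data, up to a term that measures distant misplaced agents. Because of this term there is no algebraic rate for general Schwartz data.

The exponent $1/3$ and the layer profile for fixed $a$ are known from the local reaction $A+B\to C$. They go back to \cite{GR}; see \cite{SK} for a stationary fast reaction problem and \cite{BSW} for rigorous long time asymptotics. The profile for small $ka^2$ is the viscous shock of Burgers' equation, an equation whose role was noticed by \cite{BCMW14}. We take the cumulative densities and the conserved sum $f+g(\cdot+a)$ from \cite{CMP} and \cite{BCMW13}. Our main tool is a comparison argument for the cumulative densities, with one explicit barrier that fits all regimes.

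Section \ref{s:structure} sets up the comparison argument, and Section \ref{s:rate} applies it to well prepared data. General data and the initial layer are treated in Section \ref{s:initial}. The lower bounds are proved in Section \ref{s:fast}, and the transition layer is computed in Section \ref{s:layer}.

\section{Structure: From cumulative densities to a comparison principle}\label{s:structure}

\noindent Throughout the paper we assume:
\begin{enumerate}[label=(\textit{\Alph*})]
\item $f_I,g_I\in L^1(\R)$ are non-negative, and neither vanishes identically.\label{a:A}
\end{enumerate}
We write $L=\partial_t-\partial_x^2$, $K_t$ for the heat kernel, $\hat f=K_t*f_I$ and $\hat g=K_t*g_I$. The time argument is often omitted. The usual contraction argument in the norm $\sup_t(\|\cdot\|_1+\sqrt t\|\cdot\|_\infty)$ gives a unique local solution of \eqref{e:boltz}, which is non-negative and smooth for $t>0$. It is global because $f+g(\cdot+a)$ solves the heat equation. Indeed
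\[
u(x):=f(x)+g(x+a)=\hat f(x)+\hat g(x+a)=\Phi(x)-\Phi(x+a)>0 .
\]
Let $F=\sum_{l\ge0}f(\cdot+al)$ and $G=\sum_{l\ge0}g(\cdot-al)$, and form $\hat F,\hat G$ from $\hat f,\hat g$ in the same way. Then $\Phi=\hat F-\hat G$. We set
\[
m=\min(F,G),\qquad H=\min(\hat F,\hat G),\qquad w(x)=\min(u(x),u(x-a)).
\]
Note that $H\to0$ as $|x|\to\infty$, locally uniformly in $t>0$. The system is invariant under the reflection $x\mapsto-x$ combined with the exchange of $f$ and $g$.

\begin{prop}\label{p:structure}
We have $LF=LG=-kfg$, $F=\Phi^++m$, $G=\Phi^-+m$ and $0\le m\le H$. Moreover
\begin{equation}\label{e:error}
f-f^\infty=m-m(\cdot+a),\qquad g-g^\infty=m-m(\cdot-a),\qquad |f-f^\infty|\le u,
\end{equation}
and
\begin{equation}\label{e:norms}
\E_\infty\le\|m\|_\infty,\qquad \E_1=2\int_0^a\max_{l\in\mathbb Z}m(x+al)\,dx .
\end{equation}
\end{prop}

\begin{proof}
The function $\nu=k\int_0^tK_{t-s}*(fg)(s)\,ds$ is non-negative and vanishes at spatial infinity. Duhamel's formula gives $f=\hat f-\nu+\nu(\cdot+a)$ and $g=\hat g-\nu+\nu(\cdot-a)$. Summing over the shifts we obtain
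\begin{equation}\label{e:nu}
F=\hat F-\nu,\qquad G=\hat G-\nu,\qquad m=H-\nu .
\end{equation}
This proves the first assertions and the identities in \eqref{e:error}. Both $f$ and $f^\infty$ lie in $[0,u]$. Along each lattice $x+a\mathbb Z$ the function $F$ decreases and $G$ increases. So $m$ is unimodal there and tends to zero at both ends, and its total variation along the lattice is twice its maximum. This gives \eqref{e:norms}.
\end{proof}

\noindent For $\delta>0$ we smooth the positive part by $\psi(s)=\delta\log(1+e^{s/\delta})$. This function satisfies
\[
\psi(s)-s=\psi(-s),\qquad \delta\psi''(s)=\psi'(s)\psi'(-s),\qquad
0\le\psi(s)-s^+\le\delta\min\{\log2,e^{-|s|/\delta}\}.
\]
We define
\[
f_\psi(x)=\psi(\Phi(x))-\psi(\Phi(x+a)),\quad g_\psi(x)=\psi(-\Phi(x))-\psi(-\Phi(x-a)),\quad \omega=\frac{w\delta}{w+\delta}.
\]
Given a function $Z$, we call $(x_*,t_*)$ a \emph{contact point} if $F\le\psi(\Phi)+Z$ on some strip $\R\times(t_1,t_*]$, with equality at $(x_*,t_*)$.

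\begin{prop}\label{p:contact}
\begin{enumerate}
\item[(i)] $g_\psi\ge\psi'(-\Phi)\,\omega$ and $f_\psi g_\psi\ge\delta\psi''(\Phi)\,\omega^2$.
\item[(ii)] At a contact point $m\ge Z$ and
\[
f\ge f_\psi+Z-Z(\cdot+a),\qquad g\ge g_\psi+Z-Z(\cdot-a).
\]
If $\tilde Z\ge Z$ is smooth and equals $Z$ at that point, then $kfg\le\psi''(\Phi)\Phi_x^2-L\tilde Z$ there.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Since $\psi'(s-y)\ge e^{-y/\delta}\psi'(s)$ for $y\ge0$,
\[
f_\psi=\int_0^{u}\psi'(\Phi-y)\,dy\ge\psi'(\Phi)\,\delta(1-e^{-w/\delta})\ge\psi'(\Phi)\,\omega .
\]
The bound for $g_\psi$ follows in the same way, and we multiply the two.

(ii) On the strip we also have $G\le\psi(-\Phi)+Z$, with equality at the contact point. Now use $f=F-F(\cdot+a)$ and $g=G-G(\cdot-a)$. Finally $L(F-\psi(\Phi)-\tilde Z)\ge0$ at the contact point, and $L\psi(\Phi)=-\psi''(\Phi)\Phi_x^2$.
\end{proof}

\section{The rate of convergence as $k\to\infty$}\label{s:rate}

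\noindent In this section the data are well prepared:
\begin{enumerate}[label=(\textit{\Alph*}),start=2]
\item For some $p_0$ we have $f_I=0$ on $(p_0,\infty)$ and $g_I=0$ on $(-\infty,p_0)$.\label{a:B}
\end{enumerate}
We also suppose that $\Lambda=\operatorname{Lip}\Phi_I$ is finite, which is true for Schwartz data. The barrier is weak where $w$ is small. The next estimate shows that $m$ is small there too.

\begin{prop}\label{p:harnack}
Let \ref{a:B} hold and put $\beta=2+\sqrt{\pi t}/a$. Then
\[
H\le\beta w\qquad\text{and}\qquad|\Phi_x|\le\min\Big\{\Lambda,\ \frac wa+\frac{5\Lambda}{2\beta}\Big\}.
\]
\end{prop}

\begin{proof}
Let $p_0=0$. For $z\ge-a/2$ and $l\ge1$ we have $K_t(z+al)\le e^{-(l-1)^2a^2/4t}K_t(z)$, so $\sum_{l\ge0}K_t(z+al)\le\beta K_t(z)$. Hence $\hat F\le\beta\hat f$ for $x\ge-a/2$, and likewise $\hat G\le\beta\hat g$ for $x\le a/2$. For $x\ge-a/2$ this gives $H(x)\le\beta u(x)$. For $x\le-a/2$ we get
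\[
H(x)\le\hat G(x+a)\le\beta\hat g(x+a)\le\beta u(x).
\]
By reflection also $H(x)\le\beta u(x-a)$.

Next, $|\Phi_x|\le\Lambda$ and $|\Phi_{xx}|\le\Lambda/\sqrt{\pi t}$. By Taylor's formula, $-\Phi_x(x)$ differs from each of $u(x)/a$ and $u(x-a)/a$ by at most $\Lambda/(2y)$, where $y=\sqrt{\pi t}/a$. It remains to note that $\min\{1,1/(2y)\}\le5/(2(2+y))$.
\end{proof}

\noindent We can now prove the first main result.

\begin{theorem}\label{t:rate}
Let \ref{a:A} and \ref{a:B} hold, and let $\Lambda=\operatorname{Lip}\Phi_I<\infty$. Then for all $k,a>0$ and all $t\ge0$
\[
\E_\infty(t)\le7\Lambda^{2/3}k^{-1/3},\qquad \E_1(t)\le14\max\Big\{a\Lambda^{2/3}k^{-1/3},\frac1{ka}\Big\}.
\]
\end{theorem}

\begin{proof}
Take $\delta>\max\{(49\Lambda^2/k)^{1/3},4/(ka^2)\}$ and $Z\equiv\delta$. We claim that $F<\psi(\Phi)+\delta$ for all $t>0$. We have $F-\psi(\Phi)\le H$, and $H$ vanishes at spatial infinity. By \ref{a:B}, $H=K_t*\Phi_I^+-(K_t*\Phi_I)^+$ is $O(\sqrt t)$ uniformly in $x$. So if the claim fails, there is a contact point.

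At this point $\delta\le m\le\beta w$, and Proposition \ref{p:contact} gives $k\delta\omega^2\le\Phi_x^2$. By Proposition \ref{p:harnack},
\[
\sqrt{k\delta}\le\frac{|\Phi_x|}{w}+\frac{|\Phi_x|}{\delta}\le\frac1a+\frac{5\Lambda}{2\beta w}+\frac\Lambda\delta\le\frac1a+\frac{7\Lambda}{2\delta}.
\]
Each of the last two terms is smaller than $\frac12\sqrt{k\delta}$, a contradiction. Hence $m\le(1+\log2)\delta$, and therefore
\[
m\le7\max\{\Lambda^{2/3}k^{-1/3},(ka^2)^{-1}\}.
\]
By \eqref{e:norms} this proves the $L^1$ bound, and also the $L^\infty$ bound if $k\Lambda a^3\ge1$. If $k\Lambda a^3<1$, then $\E_\infty\le\|u\|_\infty\le a\Lambda\le\Lambda^{2/3}k^{-1/3}$.
\end{proof}

\section{The initial layer problem - general initial data}\label{s:initial}

\noindent We now drop \ref{a:B} and all smoothness of the data. Misplaced agents far from the origin are measured by
\[
\T(R)=\int_R^\infty f_I\,dx+\int_{-\infty}^{-R}g_I\,dx .
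\]
Some statements use the following weakening of \ref{a:B}, which allows any compactly supported data:
\begin{enumerate}[label=(\textit{\Alph*}),start=3]
\item $\T(R)=0$ for some $R$.\label{a:C}
\end{enumerate}
Fix $t_0>0$ and let $t\ge t_0$, $0<a\le1$ and $k>0$. From now on the positive constants $c,C$ depend only on $t_0$, $f_I$ and $g_I$, unless stated otherwise.

The scaling $(f,g)\mapsto\sqrt t\,(f,g)(\sqrt t\,\cdot,t\,\cdot)$ moves the time of observation to $1$. It replaces $(a,k)$ by $(a/\sqrt t,k\sqrt t)$, $\T(R)$ by $\T(R\sqrt t)$ and $\E_\infty$ by $\sqrt t\,\E_\infty$. It preserves $ka$, $\E_1$ and the masses, and the rescaled data form a tight family. We state the theorems in the original variables. Their proofs and the auxiliary results use the rescaled ones, in which $a\le A:=t_0^{-1/2}$. In these variables we put
\[
\gamma=ka^2,\quad\eps=\max\{\gamma^{-1/3},\gamma^{-1}\},\quad\beps=\min\{1,\eps\},\quad r=\eps\beps,\quad\ell=a\eps .
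\]
The height of $m$ will be of order $\eps$ and the width of the layer of order $\ell$. We have
\begin{equation}\label{e:scales}
\gamma\eps\beps^2=1,\qquad \ell=\max\{a^{2/3}(ka)^{-1/3},(ka)^{-1}\},\qquad ar=\max\{k^{-2/3}a^{-1/3},(ka)^{-1}\}.
\end{equation}
In particular $\ell$ and $ar$ are bounded for $ka\ge1$ and tend to zero as $ka\to\infty$.

\subsection{A priori estimates}
Let $v(x)=\min(\hat f(x),\hat f(x-a))$ where $\Phi\le0$, and $v(x)=\min(\hat g(x),\hat g(x+a))$ where $\Phi>0$. Then $v\le w$.

\begin{prop}\label{p:apriori}
The following hold on $\R\times[1/4,1]$.
\begin{enumerate}
\item[(i)] $u\le C$ and $|\partial_x^j(a\hat F)|+|\partial_x^j(a\hat G)|\le C_j$ for $j\ge0$. Each of $\hat f,\hat g,a\hat F,a\hat G$ is at least $ce^{-Cx^2}$, and $aH\le C\T(|x|/2)+Ce^{-cx^2}$.
\item[(ii)] There is $X\le C$ such that $a\Phi\ge c$ for $x\le-X$ and $a\Phi\le-c$ for $x\ge X$.
\item[(iii)] There is a constant $a_1\in(0,1]$ such that for $a\le a_1$ the function $\Phi(\cdot,1)$ has a single zero $p$, and $a|\Phi(x,1)|\ge c\min\{1,|x-p|\}$. Under \ref{a:B} this holds for all $a$.
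\item[(iv)] $aH\le Ce^{CR^2}v+C_0\T(R)$ for all $R\ge0$, with a constant $C_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The upper bounds follow from
\[
a\sum_l|K_t^{(j)}(z+al)|\le\|K_t^{(j)}\|_1+a\|K_t^{(j+1)}\|_1,\qquad a\sum_{l\ge0}K_t(z+al)\le Ce^{-cz^2}\ \ (z\ge0).
\]
Splitting $f_I$ at $x/2$ gives $a\hat F(x)\le C\T(x/2)+Ce^{-cx^2}$ for $x\ge0$, and $\hat G$ is treated by reflection. For the lower bounds note that a fixed interval carries half of each mass, and that at least $1/a$ of the points $x+al$, $l\ge0$, lie in $[x,x+1]$.

(ii) For $x\ge0$ at least $1/a$ of the points $x-al$, $l\ge0$, lie in $[-1-A,0]$. So $a\hat G(x)\ge c$, while $a\hat F(x)\to0$ uniformly as $x\to\infty$. The other side follows by reflection.

(iii) We have $|a\Phi_x+u|\le Ca$, and $u\ge c$ on $[-X,X]$. So $a\Phi_x\le-c$ there if $a$ is small. Under \ref{a:B},
\[
-2t\Phi_x-(x-p_0)\Phi=\int K_t(x-y)(p_0-y)\Phi_I(y)\,dy>0 .
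\]
Hence $\Phi_x<0$ at every zero, and the zero is unique. For $a\ge a_1$ the original parameters $(a,t)$ range over a compact set, and $\Phi,\Phi_x$ depend continuously on them. The bound follows.

(iv) By reflection let $\Phi\le0$, so that $x>-X$ and $H=\hat F(x)\le\hat F(x-a)$. For $z>0$ we have $K_t(z+al)\le e^{-alz/2}K_t(z)$. Splitting $f_I$ at $R$ and summing the geometric series gives
\begin{equation}\label{e:tail}
H\le\Big(1+\frac2{a(x-R-A)}\Big)v+\frac{C_0}a\T(R)\qquad\text{for }x>R+A .
\end{equation}
This settles $x\ge R+A+1$. For the remaining $x$ we have $v\ge ce^{-CR^2}$ and $aH\le C$.
\end{proof}

\subsection{A barrier that absorbs the initial layer}

\begin{prop}\label{p:barrier}
There is a constant $C_1\ge1$ such that, for $ka\ge1$ and $\delta=C_1\eps$,
\begin{equation}\label{e:pointwise}
m\le\delta e^{-|\Phi|/\delta}+\eta_*\qquad\text{on }\R\times[1/2,1].
\end{equation}
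Here $\eta_*=Ce^{CR^2}r+C\T(R)/a$, with any $R\ge0$. Under \ref{a:C} one can take $\eta_*=o(r)$ as $ka\to\infty$, uniformly in the other parameters.
\end{prop}

\begin{proof}
\emph{Step 1: choice of $C_1$.} For $|x|\le X$ we have $\Phi_x^2\le C/a^2$ and $\omega\ge c\beps$, so $k\delta\omega^2\ge cC_1/a^2$ by \eqref{e:scales}. We fix $C_1$ so that $\Phi_x^2\le\frac k2\delta\omega^2$ there. For $|x|\ge X$,
\[
\psi''(\Phi)\Phi_x^2\le C(a\ell)^{-1}e^{-c/\ell}\le C\ell^3/a\le C\ell r,
\]
because $ar=\ell\beps\ge c\ell^2$. So on $\R\times[1/4,1]$
\begin{equation}\label{e:rho}
\psi''(\Phi)\Big(\Phi_x^2-\frac k2\delta\omega^2\Big)\le\rho:=C\ell r .
\end{equation}

\emph{Step 2: comparison.} Suppose that $\eta_0>0$ satisfies
\begin{equation}\label{e:Q}
Q:=k\,v\,\omega\,\eta_0^{1/2}H^{-3/2}>96\qquad\text{at all points of $\R\times[1/4,1]$ where }H\ge\eta_0 .
\end{equation}
We show that \eqref{e:pointwise} holds with $\eta_*=32\eta_0+\rho$. Put
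\[
\eta(t)=\frac{\eta_0}{(t-\frac14)^2},\qquad\phi(s)=2-(1+s)^{-1/2},\qquad Z=\eta\,\phi(H/\eta)+\rho\,(t-\tfrac14).
\]
The function $\phi$ is increasing and concave on $[0,\infty)$, with values in $[1,2)$. For $s\ge1$ it satisfies $\frac16s^{-3/2}\le\phi'(s)\le\frac14$. Since $Z\le32\eta_0+\rho$ for $t\ge1/2$, it suffices to exclude $F\ge\psi(\Phi)+Z$. This inequality forces $H\ge\eta\ge\eta_0$, so it can hold only on a compact subset of $\R\times(1/4,1]$. If it holds somewhere, there is a contact point. By reflection we may assume that $\Phi\le0$ there, so $H=\hat F\ge\eta$.

At the contact point $H(x+a)\le\hat F(x+a)=H(x)-\hat f(x)$. By concavity,
\[
Z(x)-Z(x+a)\ge\phi'(H/\eta)\hat f\ge\tfrac16(\eta/H)^{3/2}v .
\]
From $\hat G=\Phi^-+H$ and $\hat g\ge0$ we get $H(x-a)-H(x)\le g^\infty(x)$. Also $g^\infty\le2g_\psi$, because $\psi'\ge\frac12$ on $(0,\infty)$. Hence $Z(x-a)-Z(x)\le\frac14g^\infty\le\frac12g_\psi$. Proposition \ref{p:contact} now yields
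\[
f\ge f_\psi+\tfrac16(\eta/H)^{3/2}v,\qquad g\ge\tfrac12g_\psi\ge\tfrac14\omega,
\]
and therefore
\[
kfg\ge\frac k2\delta\psi''(\Phi)\omega^2+\frac k{24}(\eta/H)^{3/2}v\omega .
\]
Let $\tilde Z$ be $Z$ with $H$ replaced by $\hat F$. Since $L\hat F=0$, $\phi''\le0$ and $\phi-s\phi'\le2$, we have
\[
L\tilde Z\ge2\eta'+\rho=\rho-4\eta^{3/2}\eta_0^{-1/2}.
\]
Proposition \ref{p:contact}(ii) and \eqref{e:rho} then give $Q\le96$, which contradicts \eqref{e:Q}.

\emph{Step 3: choice of $\eta_0$.} Write $Q=k\eta_0(H/\eta_0)^{1/2}(v/H)(\omega/H)$. Let $\eta_0\ge2C_0\T(R)/a$ and $H\ge\eta_0$. Proposition \ref{p:apriori}(iv) gives $v/H\ge cae^{-CR^2}$. Since $\omega\ge\frac12\min\{v,\delta\}$ and $aH\le C$, also $\omega/H\ge ca\beps e^{-CR^2}$. As $ka^2\beps=1/r$, we obtain
\begin{equation}\label{e:Qlower}
Q\ge ce^{-CR^2}\,\frac{\eta_0}r\,\Big(\frac H{\eta_0}\Big)^{1/2}.
\end{equation}
So $\eta_0=Ce^{CR^2}r+2C_0\T(R)/a$ satisfies \eqref{e:Q}.

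Under \ref{a:C}, fix $R$ with $\T(R)=0$ for all the rescaled data, and let $\eta_0=\theta r$ with any fixed $\theta>0$. Let $Y\ge2(R+A)+X$. For $|x|\ge Y$ we have $v/H\ge c\min\{1,aY\}$ by \eqref{e:tail}, and $aH\le C/Y$ by Proposition \ref{p:apriori}(i). Once $Y\ell\le1$, this improves the bound on $\omega/H$ to $caY\beps$, so $Q\ge c\theta Y$. We fix $Y$ with $c\theta Y>96$. For $|x|\le Y$ the function $aH$ is bounded below, while $a\eta_0\to0$ as $ka\to\infty$. There $Q\to\infty$ by \eqref{e:Qlower}. So \eqref{e:Q} holds for large $ka$. Since $\theta$ is arbitrary and $\rho=o(r)$, the proof is complete.
\end{proof}

\noindent For general data $\Phi$ may have multiple zeros, and near them \eqref{e:pointwise} is too weak for the $L^1$ estimate. We supplement it by a bound of the type introduced by \cite{Keller} and \cite{Osserman}.

\begin{lemma}\label{l:KO}
Let $ka\ge1$, $\gamma\ge1$ and $a\ge a_2>0$, and let the constants depend also on $a_2$. There is a set $\mathcal Z$ of at most $C$ complex zeros of $\Phi(\cdot,1)$ such that, with $d(x)=\min\{1,\operatorname{dist}(x,\mathcal Z)\}$,
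\[
m(x,1)\le\eta_*+\frac Ck+C\min\Big\{k^{-1/3},\frac1{k\,d(x)^2}\Big\}\mathbf 1_{\{|x|\le X\}} .
\]
\end{lemma}

\begin{proof}
Here $\delta\asymp k^{-1/3}$. Choose a constant $c_0>0$ so that $|\Phi|<c_0$ implies $|x|<X$ and $w\ge2c_0$. Put $n=m-\eta_*-\delta e^{-c_0/\delta}$. By \eqref{e:pointwise}, $n\le\delta$ everywhere and $n\le0$ where $|\Phi|\ge c_0$. If $n(x)>0$, then $\Phi(x+a)\le-c_0$ and $\Phi(x-a)\ge c_0$. Hence $f(x)=F(x)-m(x+a)\ge n(x)$, and similarly $g(x)\ge n(x)$. So $Ln\le-kn^2$ wherever $n>0$ and $\Phi\ne0$.

Let $0<b\le1/2$, and suppose that $\Phi$ has no zero in $\mathcal C_b=[x-b,x+b]\times[1-b^2,1]$. The function
\[
S(y,s)=\frac1k\Big(\frac1{s-1+b^2}+\frac6{(y-x+b)^2}+\frac6{(y-x-b)^2}\Big)
\]
satisfies $LS>-kS^2$ and is infinite on the parabolic boundary of $\mathcal C_b$. By comparison $n(x,1)\le13/(kb^2)$. It remains to show that $b=cd(x)$ is admissible when $|x|\le X$ and $d(x)>0$.

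The function $\Phi(\cdot,1)$ is entire, with $|\Phi(z,1)|\le Ce^{(\operatorname{Im}z)^2/4}$ and $|\Phi(X,1)|\ge c$. By Jensen's formula it has at most $J\le C$ zeros in $|z|\le X+2$, counted with multiplicity. Let $\mathcal Z$ be the set of these zeros, and write $\Phi(\cdot,1)=Ph$, where $P$ is the corresponding monic polynomial. The maximum principle gives $|h|<C$ on $|z|\le X+3$. Harnack's inequality for $\log(C/|h|)$ then gives $|h|\ge c$ on $|z|\le X+1$.

Consequently $|\Phi(x,1)|\ge cd^J$, and $|\Phi(z,1)|\le C|\Phi(x,1)|$ for $|z-x|\le d$, where $d=d(x)$. Cauchy's estimates give $|\partial_x^j\Phi(x,1)|\le C_jd^{-j}|\Phi(x,1)|$. Taylor's formula of order $J$, together with $\Phi_t=\Phi_{xx}$, shows that on $\mathcal C_{\theta d}$
\[
|\Phi-\Phi(x,1)|\le C\theta|\Phi(x,1)|+C(\theta d)^{J+1}\le C\theta|\Phi(x,1)| .
\]
For a small constant $\theta$ this excludes zeros.
\end{proof}

\subsection{The error estimate}
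In the original variables we set
\[
\Gamma=k^{-2/3}a^{-1/3}t^{-1/6}+(ka)^{-1}.
\]

\begin{theorem}\label{t:general}
Let \ref{a:A} hold. For all $t\ge t_0$, $0<a\le1$ and $k>0$,
\begin{align*}
\E_\infty(t)&\le C(ka^2t)^{-1/3}+\frac Ca\,\T\Big(c\sqrt{t\log^+(ka^2/\sqrt t)}\Big),\\
\E_1(t)&\le C\inf_{R\ge0}\big(e^{CR^2}\Gamma+\T(R\sqrt t)\big).
\end{align*}
In particular $\E_1(t)\to0$ as $ka\to\infty$, uniformly in $t\ge t_0$ and $a\le1$. If \ref{a:C} holds, then
\[
\E_\infty(t)\le C(ka^2t)^{-1/3}\qquad\text{and}\qquad\E_1(t)\le C\,\Gamma .
\]
\end{theorem}

\begin{proof}
After rescaling $\Gamma\asymp ar$. For $ka\le1$ all bounds follow from $|f-f^\infty|\le u$, and so does the $L^\infty$ bound for $\gamma\le1$. Let $ka\ge1$. For $\gamma\ge1$ we have $\E_\infty\le\delta+\eta_*$ and $r=\gamma^{-2/3}$, and we choose $R$ with $e^{CR^2}=\gamma^{1/3}$.

Next we show that $\E_1\le C(ar+a\eta_*)$, using \eqref{e:norms}. There are three cases.
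\begin{enumerate}
\item[(a)] If $\gamma\le1$, then $r=\eps$ and $\E_1\le2a(\delta+\eta_*)$.
\item[(b)] If $\gamma\ge1$ and $a\le a_1$, then $r=\eps^2$, and Proposition \ref{p:apriori}(iii) gives
\[
\E_1\le2a\eta_*+2\int_{-a/2}^{a/2}\delta e^{-c|y|/(a\delta)}\,dy\le2a\eta_*+Ca\eps^2 .
\]
\item[(c)] If $\gamma\ge1$ and $a\ge a_1$, we apply Lemma \ref{l:KO}. The integral of its last term is at most $Ck^{-2/3}\le Car$.
\end{enumerate}
Under \ref{a:C} we take instead a fixed $R$ with $\T(R\sqrt{t_0})=0$ in both estimates.
\end{proof}

\begin{rem}\label{r:slow}\upshape
The tail term cannot be removed, even for Schwartz data. Let $a=t=1$ and $x_j=4^j$, and take $0\le\varphi\in C_0^\infty(0,1)$, $\varphi\ne0$. Put
\[
g_I=\varphi,\qquad f_I=\sum_{j\ge2}e^{-x_j}\varphi(\cdot-x_j).
\]
Since $fg\le Cu$, we have $\nu\le Cku$ in \eqref{e:nu}. On $[x_j/2,x_j/2+1]$ we have $u\le Ce^{-c_1x_j^2}$ for some $c_1>0$, while $H\ge ce^{-x_j}$. For $k_j=e^{c_1x_j^2/2}$ and large $j$ it follows that $m\ge ce^{-x_j}$ on this interval. So $\E_1\ge ce^{-x_j}\ge c\,\T(C\sqrt{\log k_j})$. Since $m\le Ce^{-cx_j^2}$ on $(-\infty,-x_j]$, summing \eqref{e:error} along a lattice also gives $\E_\infty\ge ce^{-x_j}/x_j$. Both errors exceed $e^{-C\sqrt{\log k_j}}$, so they are not $O(k^{-\alpha})$ for any $\alpha>0$.
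\end{rem}

\noindent \citet[Remark 4.4]{BCMW13} conjectured that diffusion brings the solution close to a well prepared state within a time that is small for large $k$. With closeness measured in $L^1$, we can say exactly when this happens. The following statement and its proof use the original variables.

\begin{prop}\label{p:conjecture}
Let \ref{a:A} hold and fix $a\le1$. There are times $t_k\to0$ such that $(f,g)(t_k)$ converges in $L^1$, as $k\to\infty$, to
\[
(f^*,g^*)=\big(\Phi_I^+-\Phi_I^+(\cdot+a),\ \Phi_I^--\Phi_I^-(\cdot-a)\big).
\]
The $L^1$ distance from $(f,g)(t_k)$ to the pairs satisfying \ref{a:B} tends to zero for some choice of $t_k\to0$ if and only if
\begin{equation}\label{e:sign}
(p_0-x)\Phi_I(x)\ge0\quad\text{a.e.\ for some }p_0\in\R .
\end{equation}
\end{prop}

\begin{proof}
As $t\to0$ we have $\Phi\to\Phi_I$ in $L^1_{loc}$, and $u$ converges in $L^1$. Since $0\le f^\infty\le u$ and $0\le g^\infty\le u(\cdot-a)$, it follows that $(f^\infty,g^\infty)\to(f^*,g^*)$ in $L^1$. Theorem \ref{t:general} and a diagonal argument give the first claim. If \eqref{e:sign} holds, then $(f^*,g^*)$ satisfies \ref{a:B}.

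Conversely, the linear map $(f,g)\mapsto F-G$ is continuous from $L^1$ to $L^1_{loc}$. It sends $(f,g)(t_k)$ to $\Phi(t_k)$, which tends to $\Phi_I$. It sends non-negative pairs satisfying \ref{a:B} to functions with the sign property \eqref{e:sign}. This property passes to the limit, a priori with $p_0\in[-\infty,\infty]$. The point $p_0$ is finite because $\int_x^{x+a}\Phi_I$ tends to $\|f_I\|_1$ as $x\to-\infty$ and to $-\|g_I\|_1$ as $x\to\infty$.
\end{proof}

\noindent Condition \eqref{e:sign} fails if $g_I$ is supported in $(0,a/3)$ and $f_I$ in $(a/2,a)$. Indeed, $\Phi_I=-g_I$ on the first interval and $\Phi_I=f_I$ on the second. So the conjecture is false in general.

\section{Fast trading with small transaction costs}\label{s:fast}

\noindent We now show that Theorem \ref{t:general} is sharp for all parameters. Let $p$ be a zero of $\Phi(\cdot,1)$ and put $\ell_1=\min\{1,\ell\}$. We magnify the solution near $(p,1)$ by setting
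\begin{equation}\label{e:blowup}
V(z,s)=\frac a{\ell_1}F(p+\ell_1z,1+\ell_1^2s),\qquad-\tfrac12\le\ell_1^2s\le0 .
\end{equation}
We use the interior estimate for the heat operator, cf.\ \cite{Lieberman}. If $V$ and $V_s-V_{zz}$ are bounded on a parabolic cylinder, then $V$ and $V_z$ are bounded in the parabolic H\"older norm of exponent $1/2$ on every smaller cylinder with the same top.

\begin{prop}\label{p:blowup}
Let \ref{a:C} hold and put $W=1+|z|+\ell_1|s|$. Then $0\le V\le CW$ and $|V_s-V_{zz}|\le CW^2$.
\end{prop}

\begin{proof}
We have $a|\Phi|\le C\ell_1W$, because $\Phi(p,1)=0$ and $a\Phi$ has bounded derivatives. We have $am\le aH\le C$, and $am\le C\ell$ for $ka\ge1$ by Proposition \ref{p:barrier}. Since $\ell\ge1$ for $ka\le1$, in all cases $am\le C\ell_1$. So $F,G\le C\ell_1W/a$, which bounds $V$. Together with $u\le C$ this also gives $f,g\le C\beps W$. By \eqref{e:scales},
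\[
|V_s-V_{zz}|=ka\ell_1fg\le C\gamma\eps\beps^2W^2=CW^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:twosided}
Let \ref{a:A} and \ref{a:B} hold. For all $t\ge t_0$, $0<a\le1$ and $k>0$,
\[
\E_\infty(t)\asymp\min\{t^{-1/2},(ka^2t)^{-1/3}\},\qquad\E_1(t)\asymp\min\{1,\Gamma\},
\]
with constants depending only on $t_0$, $f_I$ and $g_I$. If \ref{a:B} is replaced by \ref{a:C}, the same holds whenever $a\le a_1\sqrt t$.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem \ref{t:general} and $|f-f^\infty|\le u$. For the lower bounds, Proposition \ref{p:apriori}(iii) applies in both cases. It gives $V(-y,0)\ge cy$ for $0<y\le1$. By Proposition \ref{p:blowup}, $V(\cdot,0)$ is bounded in $C^{1,1/2}([-1,1])$. Hence
\[
V(0,0)\ge\tfrac12\big(V(y,0)+V(-y,0)\big)-Cy^{3/2}\ge\tfrac c2y-Cy^{3/2}.
\]
A small fixed $y$ gives $V(0,0)\ge c$. The function $am/\ell_1=V-a\Phi^+/\ell_1$ is Lipschitz in $z$, so
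\[
m(x,1)\ge c\ell_1/a\qquad\text{for }|x-p|\le c\ell_1 .
\]
By \eqref{e:norms}, $\E_1\ge c(\ell_1/a)\min\{a,\ell_1\}\ge c\min\{1,ar\}$.

There is a constant $D$ such that $m(x,1)\le\frac12m(p,1)$ for $x\ge p+D\ell_1$. For large $ka$ this follows from \eqref{e:pointwise} with $\eta_*=o(r)$ and Proposition \ref{p:apriori}(iii). For bounded $ka$ we have $\ell_1\ge c$, and it follows from the uniform decay of $aH$. Summing \eqref{e:error} over the points $p+al$ with $0\le l<\lceil D\ell_1/a\rceil$, we find
\[
\tfrac12m(p,1)\le\lceil D\ell_1/a\rceil\,\E_\infty .
\]
Thus $\E_\infty\ge c\min\{1,\ell_1/a\}\ge c\beps=c\min\{1,\gamma^{-1/3}\}$. Undoing the scaling gives the claim.
\end{proof}

\section{The transition layer}\label{s:layer}

\noindent Finally we identify the limit of \eqref{e:blowup} for large and for small $\gamma$. The limiting equations will be
\begin{subequations}\label{e:layer}
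\begin{align}
V_s-V_{zz}&=-V(V+\sigma z),\label{e:layerA}\\
V_s-V_{zz}&=V_z(V_z+\sigma).\label{e:layerB}
\end{align}
\end{subequations}

\begin{lemma}\label{l:liouville}
Let $\sigma\ne0$. Each equation in \eqref{e:layer} has at most one classical solution on $\R\times(-\infty,0]$ such that $0\le V-(-\sigma z)^+\le Ce^{-c|z|}$ for some $c,C>0$ and, for \eqref{e:layerB}, $V_z$ is bounded. Such a solution is independent of $s$.
\end{lemma}

\begin{proof}
Let $V^1,V^2$ be two solutions, and suppose that $D=V^1-V^2$ has a positive supremum. Along a maximising sequence $(z_n,s_n)$ the points $z_n$ stay bounded. We translate time by $s_n$ and pass to the limit using interior estimates. This gives two solutions in the same class whose difference $D$ attains a positive maximum at $s=0$. In the two cases it satisfies
\[
D_s-D_{zz}+(V^1+V^2+\sigma z)D=0\qquad\text{and}\qquad D_s-D_{zz}=(V^1_z+V^2_z+\sigma)D_z ,
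\]
respectively, where $V^1+V^2+\sigma z\ge0$. By the strong maximum principle $D$ is constant, which contradicts its decay. The last claim follows by comparing a solution with its backward time translates.
\end{proof}

\noindent For \eqref{e:layerB} the solution is $\log(1+e^{-\sigma z})$. For \eqref{e:layerA} it is $|\sigma|^{2/3}U(-\sigma|\sigma|^{-2/3}z)$, where $U$ is the profile of \cite{GR}:
\[
U''=U(U-z),\qquad0\le U(z)-z^+\le Ce^{-c|z|}.
\]
The existence of $U$ also follows from the proof below, applied to any data satisfying \ref{a:B}. By uniqueness $U(z)-z=U(-z)$. Since $U$ is convex and vanishes at $-\infty$, the function $U(z)-z^+=U(-|z|)$ is largest at $z=0$.

\begin{theorem}\label{t:layer}
Let \ref{a:A} and \ref{a:C} hold.
\begin{enumerate}
\item[(i)] Fix $a\le1$ and $t>0$. Let $p_j$ be the finitely many real zeros of $\Phi(\cdot,t)$, and put $\lambda_j=|\Phi_x(p_j,t)|\ge0$. As $k\to\infty$,
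\[
k^{1/3}m(p_j+k^{-1/3}y,t)\to\lambda_j^{2/3}U(-\lambda_j^{1/3}|y|)
\]
locally uniformly in $y$, and
\[
k^{1/3}\E_\infty(t)\to U(0)\max_j\lambda_j^{2/3},\qquad k^{2/3}\E_1(t)\to4\int_{-\infty}^0U\,dz\ \sum_j\lambda_j^{1/3}.
\]
\item[(ii)] If $ka\to\infty$ and $ka^2/\sqrt t\to0$, with $t\ge t_0$ and $a\le1$, then
\[
ka\,\E_1(t)\to2\log2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Both statements are invariant under the scaling of Section \ref{s:initial}. In both cases $\ell\to0$, so eventually $V=F/\eps$ in \eqref{e:blowup}. Along a subsequence $-a\Phi_x(p,1)\to\sigma$, and then $\Phi/\eps\to-\sigma z$ locally uniformly in $(z,s)$. By Proposition \ref{p:blowup}, along a further subsequence $V$ and $V_z$ converge locally uniformly on $\R\times(-\infty,0]$. By \eqref{e:pointwise} with $\eta_*=o(r)$, the limit satisfies
\[
0\le V-(-\sigma z)^+\le C_1e^{-|\sigma z|/C_1}.
\]
Before the limit is taken, $V_s-V_{zz}=-\gamma\eps fg$.

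(i) Here $\gamma\eps=\eps^{-2}$. For $x$ near $p$ the values $\Phi(x+a)<0$ and $\Phi(x-a)>0$ stay away from zero. So $F(x+a)=m(x+a)$ and $G(x-a)=m(x-a)$ are $o(\eps)$. Hence $f/\eps\to V$ and $g/\eps\to V+\sigma z$. The limit solves \eqref{e:layerA}, and it is classical by parabolic regularity. If $\sigma\ne0$, Lemma \ref{l:liouville} identifies it. If $\sigma=0$, then $V$ is bounded and $V_s-V_{zz}=-V^2$. In that case $V\le1/(s-s_0)$ for every $s_0<s$, so $V=0$. Since $|\sigma|=a\lambda_j$, $\eps=(ka^2)^{-1/3}$ and $\ell=(a/k)^{1/3}$, we obtain the stated profile.

By Lemma \ref{l:KO}, $m=o(k^{-2/3})$ outside fixed small neighbourhoods $I_j$ of the $p_j$. On $I_j$ it gives
\[
m(p_j+k^{-1/3}y,1)\le Ck^{-1/3}\min\{1,y^{-2}\}+o(k^{-2/3}).
\]
The $p_j$ are distinct modulo $a$, because $\Phi(x)>\Phi(x+a)$. So \eqref{e:error} and \eqref{e:norms} give
\[
\E_\infty=\|m\|_\infty+o(k^{-2/3}),\qquad\E_1=2\sum_j\int_{I_j}m\,dx+o(k^{-2/3}).
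\]
Both limits now follow from the convergence of the profiles and the majorant $\min\{1,y^{-2}\}$.

(ii) Here $\gamma\eps=1$ and $\eps\to\infty$. Also $a=\gamma/(ka)\to0$, so Proposition \ref{p:apriori}(iii) applies and $\sigma>0$. We have
\[
f=\eps\big(V(z)-V(z+1/\eps)\big)\to-V_z,
\]
and similarly $g\to V_z+\sigma$. The limit solves \eqref{e:layerB}, with $V_z$ bounded because $f\le C$. By Lemma \ref{l:liouville}, $m/\eps\to\log(1+e^{-\sigma|z|})$ at $s=0$. The convergence is uniform on $\R$ by \eqref{e:pointwise} and Proposition \ref{p:apriori}(iii). In the variable $z$ the lattices $x+a\mathbb Z$ have spacing $1/\eps\to0$. So $\max_lm(x+al)/\eps\to\log2$ uniformly in $x$. By \eqref{e:norms}, $\E_1/(a\eps)\to2\log2$, and $a\eps=1/(ka)$. The limit does not depend on the subsequence.
\end{proof}

\begin{rem}\upshape
Under \ref{a:B} there is one zero, and $\lambda_1=\lambda(t)>0$ is the flux in \eqref{e:LL}. Hence $\E_\infty(t)\sim U(0)\lambda(t)^{2/3}k^{-1/3}$, and the exponent in the $L^\infty$ bound of Theorem \ref{t:rate} is attained for every datum at every positive time. Two questions are left open. We have not determined the best constant in that bound. Also, the $L^1$ rate $k^{-2/3}$ is proved for $t\ge t_0$ only; uniformly down to $t=0$ we have the weaker $L^1$ bound of Theorem \ref{t:rate}.
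\end{rem}

\end{document}
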